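# A short proof of convexity for the rotating Kepler problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder, van Koert and Zhao proved that, below the critical energy, the bounded energy surface of the planar rotating Kepler problem has a two-to-one symplectic embedding onto a strictly convex hypersurface of $\mathbb R^4$, up to collisions. Their proof uses the Ligon–Schaaf regularization and a computer factorization of a curvature determinant. We give a short, self-contained proof that uses neither. An explicit complex rescaling of the Levi-Civita variables gives the embedding, and the Cauchy–Schwarz inequality gives convexity. The rescaling is smooth at collisions, so convexity persists, collisions included, in the restricted three-body problem with small mass ratio.

## 1. The theorem and earlier work

Identify $\mathbb R^2$ with $\mathbb C$. The rotating Kepler problem is the Hamiltonian

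$$
H(q,p)=\frac{|p|^2}{2}-\frac1{|q|}+p_1q_2-p_2q_1=\frac{|p-iq|^2}{2}+U(|q|),
\qquad U(r)=-\frac1r-\frac{r^2}{2},
$$

on $T^*(\mathbb C\setminus\{0\})$, with symplectic form $\omega=d\operatorname{Re}(\bar p\,dq)$. The function $U$ increases on $(0,1]$, decreases on $[1,\infty)$, and has $U(1)=-3/2$. For $c<-3/2$, the part of the energy surface over the bounded component of the Hill region $\{U\le c\}$ is therefore

$$
\Sigma_c^b=\{H=c,\ |q|<1\}.
$$

We give $\mathbb R^4=\mathbb C^2\ni(z,w)$ the standard form $\omega_0=d\operatorname{Re}(\bar w\,dz)$. A closed hypersurface is *strictly convex* if it bounds a convex domain and has definite second fundamental form everywhere.

The following is Theorem A of [4], with the meaning of "2-to-1 symplectic embedding" written out.

**Theorem.** *For every $c<-3/2$ there are a smooth strictly convex three-sphere $S=-S\subset\mathbb R^4$, a circle $C\subset S$, an open neighbourhood $N=-N$ of $S\setminus C$, and a smooth map $\Pi\colon N\to T^*(\mathbb C\setminus\{0\})$ such that*

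$$
\Pi^*\omega=\omega_0,\qquad \Pi(x)=\Pi(y)\iff y=\pm x,\qquad \Pi(S\setminus C)=\Sigma_c^b .
$$

*The circle $C$ is the set of collisions: the position $q\circ\Pi$ extends smoothly to $S$ and vanishes exactly on $C$.*

### Earlier work

Albers, Fish, Frauenfelder and van Koert [1] proved dynamical convexity of these energy surfaces by computing Conley–Zehnder indices. They also showed that the Levi-Civita embedding [6] is not convex for every $c<-3/2$, so some further map is needed.

The theorem is due to Frauenfelder, van Koert and Zhao [4], and theirs is the only proof we know of. They compose the Ligon–Schaaf symplectomorphism [7, 3] into $T^*S^2$ with a stereographic projection and a Levi-Civita map. They then factor the determinant of the tangential Hessian with Maple. Positivity of the hardest factor requires a case distinction and a numerical evaluation.

Their later paper [5] uses the same embedding. It extends convexity to the restricted three-body problem around the heavy primary, outside a small neighbourhood of the collisions. Mohebbi [10] uses the same maps to identify the enclosed region with a concave toric domain, a property that does not by itself give convexity in $\mathbb R^4$.

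### What is new

Both halves of the proof are replaced.

1. **The embedding.** We use the Levi-Civita map and the one-line symplectomorphism (3) below. The Ligon–Schaaf theorem, the sphere $S^2$ and orbital elements are not needed.
2. **The convexity.** We bound the tangential Hessian directly and obtain the explicit lower bound (8). There is no tangent frame, determinant, case distinction or computer calculation.

The complete proof is Section 2, and it uses only calculus. Section 3 adds a by-product: convexity for small mass ratios with no neighbourhood of the collisions removed.

Two ideas have precedents. Rescaling the regularized Kepler oscillator by its frequency is classical; see, for example, [2]. The point here is that on an energy level of $H$ the frequency is a function of the angular momentum, so a rotation makes the rescaling symplectic. Also, Liu and Salomão [8] make the Levi-Civita hypersurface of Hill's lunar problem convex by a further symplectic map, in their case a shear.

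## 2. Proof of the theorem

Fix $c<-3/2$ and put $\varepsilon=-2c-3>0$. Define real functions $D,J,m$ on $\mathbb C^2$ by

$$
z\bar w=D+iJ,\qquad m=J-2c .
$$

We shall use twice the identity

$$
|z+iw|^2=|z|^2+|w|^2+2J. \tag{1}
$$

### Step 1. The Levi-Civita map

The map

$$
L(z,w)=(q,p)=\Big(\frac{z^2}{2},\ \frac{w}{\bar z}\Big),\qquad z\neq0,
$$

is a double cover of $T^*(\mathbb C\setminus\{0\})$ with fibres $\{\pm(z,w)\}$. It is symplectic because $\bar p\,dq=\bar w\,dz$. Since $p_1q_2-p_2q_1=\operatorname{Im}(q\bar p)=J/2$, we have

$$
2|z|^2\,(H\circ L-c)=K,\qquad\text{where } K=|w|^2+m|z|^2-4 .
$$

Hence $L^{-1}(\Sigma_c^b)=M\setminus\{z=0\}$, where $M=\{K=0,\ |z|^2<2\}$.

By (1),

$$
K=|z+iw|^2+2\varepsilon-(m-1)(2-|z|^2).
$$

So $(m-1)(2-|z|^2)>0$ wherever $K=0$, and therefore

$$
M=\{K=0,\ m>1\}. \tag{2}
$$

### Step 2. A symplectic rescaling

On the open set $V=\{m>0\}$, which contains $M$, define

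$$
\Phi(z,w)=(Z,W)=\Big(\lambda z,\ \frac{w}{\bar\lambda}\Big),
\qquad \lambda=m^{1/4}\,e^{-iD/(4m)} . \tag{3}
$$

Since $Z\bar W=z\bar w$, the map $\Phi$ preserves $D$, $J$, $m$ and $\lambda$. It is therefore a diffeomorphism of $V$, with inverse $(Z,W)\mapsto(Z/\lambda,\bar\lambda W)$. It commutes with $x\mapsto -x$.

Using $dm=dJ$, we find

$$
\operatorname{Re}(\bar W\,dZ)-\operatorname{Re}(\bar w\,dz)
=\operatorname{Re}\Big((D+iJ)\frac{d\lambda}{\lambda}\Big)
=\frac{D}{4m}\,dJ+J\,d\Big(\frac{D}{4m}\Big)
=d\Big(\frac{DJ}{4m}\Big).
$$

Thus $\Phi$ is symplectic.

Write $x=(Z,W)$. As $|\lambda|^2=\sqrt m$, we have $K=\sqrt m\,|x|^2-4$. By (2), the image $S=\Phi(M)$ is

$$
S=\{x:\ 0<|x|<2,\ F(x)=0\},\qquad F(x)=J(x)-2c-\frac{16}{|x|^4}. \tag{4}
$$

### Step 3. $S$ is a strictly convex sphere

Let $\langle\cdot,\cdot\rangle$ be the Euclidean inner product of $\mathbb R^4$, and let $P$ be the orthogonal projection with kernel $\{Z+iW=0\}$. Then $|Px|^2=\frac12|Z+iW|^2$, so (1) gives

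$$
J(x)=|Px|^2-\tfrac12|x|^2 .
$$

For $0<|x|<2$ put $k=4/|x|^2>1$. Then

$$
F=|Px|^2+\varepsilon-\Big(k^2+\frac2k-3\Big)
=|Px|^2+\varepsilon-\frac{(k-1)^2(k+2)}{k}. \tag{5}
$$

Differentiating $F=|Px|^2-\frac12|x|^2-16|x|^{-4}-2c$ gives

$$
dF_x(\xi)=2\langle Px,P\xi\rangle+(k^3-1)\langle x,\xi\rangle, \tag{6}
$$

$$
d^2F_x(\xi,\xi)=2|P\xi|^2+(k^3-1)|\xi|^2-\tfrac32k^4\langle x,\xi\rangle^2. \tag{7}
$$

**(a) $S$ is a sphere.** By (6), $dF_x(x)>0$. By (5), along each ray $F$ tends to $-\infty$ as $|x|\to0$, and to a limit at least $\varepsilon$ as $|x|\to2$. So each ray meets $S$ exactly once, and transversally. Hence $S$ is a smooth radial graph over the unit sphere.

**(b) The tangential Hessian is positive.** Let $x\in S$ and $0\ne\xi\in T_xS$. We have

$$
|Px|^2\le\frac{(k-1)^2(k+2)}{k},\qquad k^3-1\ge 3k(k-1).
$$

The first inequality comes from (5). In the second, the two sides differ by $(k-1)^3$. Since $dF_x(\xi)=0$, formula (6) and the Cauchy–Schwarz inequality give

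$$
\langle x,\xi\rangle^2\le\frac{4|Px|^2\,|P\xi|^2}{(k^3-1)^2}\le\frac{4(k+2)}{9k^3}\,|P\xi|^2 .
$$

Insert this in (7). The coefficient of $|P\xi|^2$ becomes $2-\frac23k(k+2)=-\frac23(k-1)(k+3)$. As $|P\xi|\le|\xi|$, we obtain

$$
\begin{aligned}
d^2F_x(\xi,\xi)&\ \ge\ 3k(k-1)|\xi|^2-\tfrac23(k-1)(k+3)|P\xi|^2\\
&\ \ge\ \tfrac13(k-1)(7k-6)\,|\xi|^2\ >\ 0 .
\end{aligned} \tag{8}
$$

So the second fundamental form of $S$ is definite.

**(c) $S$ bounds a convex domain.** This is a standard consequence of (b), and we recall the argument. Let $\Omega$ be the connected open region inside $S$. The pairs $(x,y)\in\Omega\times\Omega$ with $[x,y]\subset\Omega$ form a nonempty open set.

This set is also closed in $\Omega\times\Omega$. Indeed, a limit segment lies in $\overline\Omega$ and has its endpoints in $\Omega$. If it met $S$, the restriction of $F$ to it would have a local maximum there, contradicting (8). Since $\Omega\times\Omega$ is connected, $\Omega$ is convex.

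### Conclusion

Put

$$
N=V\cap\{Z\ne0\},\qquad \Pi=L\circ\Phi^{-1},\qquad C=S\cap\{Z=0\}.
$$

By (4), $C$ is the circle $\{Z=0,\ |W|^2=4/\sqrt{-2c}\}$. By Steps 1 and 2, $\Pi$ is symplectic, its fibres are the pairs $\{\pm x\}$, and it maps $S\setminus C$ onto $\Sigma_c^b$. The position $q\circ\Pi=Z^2/(2\lambda^2)$ extends smoothly to $V$, and on $S$ it vanishes exactly on $C$. By Step 3, $S$ is a strictly convex sphere. $\qquad\blacksquare$

## 3. Two remarks and a corollary

**Where (3) comes from.** The function $K=|w|^2+m|z|^2-4$ has the form of an oscillator of frequency $\sqrt m$, which suggests dilating $z$ by $m^{1/4}$. Dilations are generated by $D$, rotations are generated by $J$, and these functions Poisson commute. The flow of $\frac14D\log m$ is therefore explicit, and $\Phi$ is its time-one map.

**Relation to the hypersurface of [4].** The map $\Phi$ depends on $c$, as the theorem allows, whereas the map in [4] does not. The convex hypersurfaces nevertheless agree up to scale, because

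$$
\tfrac12F(2z,2w)=-\frac{1}{2(|z|^2+|w|^2)^2}+2(w_1z_2-w_2z_1)-c .
$$

Thus $\frac12S$ is the hypersurface called $\Gamma_{0,c}$ in [4]. In particular, Step 3 also replaces the computer calculation for their embedding.

Now consider the planar circular restricted three-body problem, with mass $1-\mu$ at $0$ and mass $\mu$ at $1$:

$$
H_\mu(q,p)=\frac{|p-iq|^2}{2}-\frac{1-\mu}{|q|}-\frac{\mu}{|q-1|}-\frac{|q-\mu|^2}{2}.
$$

**Corollary.** *For each $c<-3/2$ there is $\mu_0>0$ with the following property. For $0\le\mu<\mu_0$, the symplectomorphism $\Phi$ maps the whole Levi-Civita regularization of the component of $H_\mu^{-1}(c)$ around the heavy primary onto a strictly convex sphere.*

*Proof.* Choose $r<1$ with $U(r)>c$, so that $M\subset\{|z|^2<2r\}$. With $q=z^2/2$, the regularized Hamiltonian is

$$
K_\mu=2|z|^2(H_\mu\circ L-c)=K+4\mu+2\mu|z|^2\Big(q_1-\frac\mu2-\frac1{|q-1|}\Big).
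$$

It is smooth in $(\mu,z,w)$ for $|z|^2<2$. For $|z|^2\le 2r$ and $0\le\mu\le1$, we have $K_\mu\to\infty$ uniformly as $|w|\to\infty$. So the sets

$$
M_\mu=\{K_\mu=0,\ |z|^2\le2r\}
$$

lie in one compact set, and $M_0=M$.

The function $K\circ\Phi^{-1}=|x|^2F/(\sqrt m+k)$ is a positive multiple of $F$, so $dK\neq0$ on $M$ by Step 3(a). By compactness and the implicit function theorem, for small $\mu$ the set $M_\mu$ is a sphere in $V\cap\{|z|^2<2r\}$, and it converges smoothly to $M$ as $\mu\to0$. It is thus the regularized component around the heavy primary.

Being a radial graph with definite second fundamental form is a $C^2$-open condition, so $\Phi(M_\mu)$ satisfies it for small $\mu$. The argument of Step 3(c) shows that it bounds a convex domain. $\qquad\blacksquare$

Here $\mu_0$ depends on $c$. We claim no new dynamical consequence: Liu and Salomão [9] prove *dynamical* convexity for all sufficiently small $\mu$ and all energies below the first critical value.
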